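# The exact tail condition in the shape theorem for spatial birth processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezborodov, Di Persio, Krueger, Lebid and Ożański proved a shape theorem for monotone, isotropic birth processes in $\mathbb R^d$ whose rate is dominated by a kernel with an exponential moment. We remove isotropy and replace the exponential moment by an integral test that takes saturation of the birth rate into account. For rates comparable to a concave function of the local density, with a mildly regular kernel, the test is necessary and sufficient in every dimension. For the truncated rate with kernel $|x|^{-p}(\log|x|)^{-q}$, the shape theorem holds exactly when $p>2d+2$, or $p=2d+2$ and $q>(d+1)/2$. We also find the necessary and sufficient condition for linear growth in long-range first-passage percolation.

## 1. Introduction

### 1.1 The model

Let $(\eta_t)_{t\ge0}$ be the Markov process on finite subsets of $\mathbb R^d$, $d\ge 1$, with $\eta_0=\{0\}$, in which a particle is born in $dx$ at rate $b(x,\eta_t)\,dx$.

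A *kernel* is an integrable Borel function $a:\mathbb R^d\to[0,\infty)$. We write $a*\eta(x)=\sum_{y\in\eta}a(x-y)$. A *saturation function* is a concave nondecreasing function $\Phi$ on $[0,\infty)$ with $\Phi(s)=s$ for $s\le1$. The extreme cases are $\Phi(s)=s$ and $\Phi(s)=s\wedge1$.

Throughout, $b$ is measurable and satisfies the following.

- **(H1)** $b(x,\eta)\le b(x,\eta')$ if $\eta\subset\eta'$.
- **(H2)** $b(x+y,\eta+y)=b(x,\eta)$.
- **(H3)** There are $c_0,r>0$ such that $b(x,\eta)\ge c_0$ whenever $\operatorname{dist}(x,\eta)\le r$.
- **(H4)** $b(x,\eta)\le\Lambda\,\Phi(a*\eta(x))$ for a constant $\Lambda$, a saturation function $\Phi$ and a kernel $a$.

Put $\xi_t=\bigcup_{x\in\eta_t}B(x,r)$, where $B(x,r)$ is the closed Euclidean ball.

### 1.2 Previous results

The main theorem of [1] assumes (H1)–(H3), rotation invariance, and $b\le a*\eta$ for a kernel with an exponential moment. It states that $\xi_t/t$ converges almost surely to a ball.

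The best improvement of the tail assumption that I know of is due to Bezborodov, Di Persio, Krueger and Tkachov [2]. They take $d=1$, $b=1\wedge(a*\eta)$ and $a(x)=c(1+x^2)^{-p/2}$. They show that growth is linear for $p>4$ and not linear for $p\le4$. They also observe that the shape theorem follows for $p>4$, including for rates dominated by a multiple of this one. A heuristic in [2], stated for the lattice version of the model, predicts the critical exponent $p=d+3$ in dimension $d$.

Two related models have been studied in all dimensions. For Deijfen's growth model, Gouéré and Marchand [3] gave a necessary condition and a sufficient condition for linear growth, which coincide when $d=1$. For long-range first-passage percolation, Chatterjee and Dey [4] found the critical exponent $2d+1$. They left open the critical case and the problem of finding a necessary and sufficient condition.

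### 1.3 New results

Let $m$ solve
$$m'=\Phi(m),\qquad m(0)=1 .$$
It describes the growth of the population at one location. Our test is

$$\int_1^\infty R\,\Big(m(\delta R)\int_{|x|>R}a(x)\,dx\Big)^{2/(d+1)}dR<\infty\quad\text{for some }\delta>0. \tag{C}$$

**Theorem 1.** *Assume (H1)–(H4) and (C). There is a deterministic compact convex set $S$, with $0$ in its interior, such that almost surely, for every $\varepsilon\in(0,1)$,*
$$(1-\varepsilon)S\subset \xi_t/t\subset(1+\varepsilon)S\qquad\text{for all large }t .$$
*The set $S$ is invariant under every orthogonal map that preserves $b$. In particular it is a ball if $b$ is isotropic.*

The converse needs some regularity, because saturation can erase tall thin spikes of $a$. Call $a$ *regular* if there are $\tau>0$ and $C_0\ge1$ such that $a^-(x)=\inf_{|y|<\tau}a(x+y)$ satisfies
$$\int_{|x|>C_0R}a\le C_0\int_{|x|>R}a^-\qquad\text{for all large }R .$$
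The function $a^-$ is upper semicontinuous, hence Borel. A kernel that is a nonincreasing function of a norm is regular, since $a^-(x)\ge a(2x)$ for large $x$. So is a kernel with $a(x+y)\ge c\,a(x)$ for $|y|\le1$ and large $x$.

**Theorem 2.** *Assume (H1)–(H4), that $b(x,\eta)\ge\Lambda^{-1}\Phi(a*\eta(x))$, and that $a$ is regular. If (C) fails, there is a unit vector $u$ such that almost surely, for every $L$, the segment $[0,Lu]$ lies in $\xi_t/t$ for all large $t$. If $a$ is radial, the same holds for the ball $B(0,L)$.*

For such rates, therefore, **the shape theorem holds if and only if (C) holds**. Here are three cases.

1. **No saturation.** If $\Phi(s)=s$, then $m(t)=e^t$, and (C) says that $a$ has an exponential moment. Theorem 1 is then the theorem of [1] without rotation invariance.

2. **Truncation.** If $\Phi(s)=s\wedge1$, then $m(t)=1+t$. Any moment of $a$ of order greater than $d+2$ suffices. If $a(x)\asymp|x|^{-p}(\log|x|)^{-q}$ at infinity, then (C) holds exactly when
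$$p>2d+2,\qquad\text{or}\qquad p=2d+2\ \text{ and }\ q>\tfrac{d+1}{2}.$$
This contains the threshold of [2] when $d=1$. For $d\ge2$ the critical exponent differs from the predicted $d+3$, and a finite moment of order $d+2$ does not suffice.

3. **Partial saturation.** If $\Phi(s)=s\wedge s^\gamma$ with $0<\gamma<1$, the displayed criterion holds with $2d+2$ replaced by $2d+1+\frac1{1-\gamma}$.

The proofs also answer the question from [4]. Put
$$\kappa=\frac2{d+1},\qquad \mathcal A_k=\{z\in\mathbb Z^d:2^k\le|z|<2^{k+1}\}.$$
For $\beta:\mathbb Z^d\to[0,\infty)$, write $\beta(A)=\sum_{z\in A}\beta(z)$ and
$$\mathcal J(\beta)=\sum_{k\ge0}4^k\beta(\mathcal A_k)^\kappa=\sum_{k\ge0}\big(2^{k(d+1)}\beta(\mathcal A_k)\big)^\kappa .$$

**Theorem 3.** *Let $\beta$ be symmetric, summable, and positive at the unit coordinate vectors. Give each pair $\{x,y\}\subset\mathbb Z^d$ an independent exponential passage time of rate $\beta(x-y)$, and let $T$ be the first-passage metric. Then*
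$$\liminf_{|x|\to\infty}\frac{\mathbb E\,T(0,x)}{|x|}>0\quad\Longleftrightarrow\quad\mathcal J(\beta)<\infty .$$

For $d=1$ this is the finite-variance threshold, which goes back to Mollison [5].

### 1.4 Method and credit

Section 2 constructs the limit set without any tail assumption. It then remains to decide whether that set is bounded.

For the upper bound we reduce to a greedy path problem, as Gouéré and Marchand [3] did for Deijfen's model. In our setting the population at a site is unbounded and depends on all other sites. Section 4 controls it by a random barrier, which produces independent weights.

The sharp condition for greedy paths and animals, with the exponent $2/(d+1)$, was found by Baslingker, Spivak and Virág [6, 7]. Lemma 3.1 below is in substance their upper bound and is not claimed as new. To keep the paper self-contained we prove it by a different argument, using a square function of the type studied by Dorronsoro and Jones [9, 10].

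The lower bound inserts shortcuts on many scales. This idea is used for last-passage percolation by Ganguly, Ginsburg and Nam [8] and in [6]. Our shortcuts have directions, and the kernel may have no symmetry. Section 5 handles this by an induction over a family of elliptic gauges.

### 1.5 Preliminaries

Concavity of $\Phi$ gives
$$s\wedge1\le\Phi(s)\le s,\qquad \Phi(\lambda s)\le\lambda\Phi(s)\quad(\lambda\ge1).$$
The function $m'$ is nondecreasing and $m'/m$ is nonincreasing. Hence
$$m(t)\ge1+t,\qquad m(s+t)\le m(s)m(t).\tag{1}$$
We often use $(\sum s_i)^\kappa\le\sum s_i^\kappa$. The letter $C$ denotes constants that may change from line to line. Ties are broken lexicographically.

**Construction.** As in [1], take a unit-rate Poisson process on $\mathbb R_+\times\mathbb R^d\times\mathbb R_+$, with filtration $(\mathcal F_t)$. At an atom $(t,x,w)$, add $x$ if $w\le b(x,\eta_{t-})$. The total birth rate is at most $\Lambda\|a\|_1|\eta|$, so there is no explosion.

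For a deterministic time $s$ and an $\mathcal F_s$-measurable point $z\in\eta_s$, let $\eta^{s,z}$ be the process started from $\{z\}$ at time $s$ using the same atoms. Then
$$\eta^{s,z}_t\subset\eta_t\ \ (t\ge s),\qquad (\eta^{s,z}_{s+t}-z)_{t\ge0}\text{ is a copy of }\eta\text{ independent of }\mathcal F_s.\tag{2}$$
The inclusion follows from (H1) by induction on births. The second statement follows from (H2) and the independent increments and translation invariance of the Poisson process.

**Comparison with lattice chains.** Given $\rho>0$, put $Q_x=\rho(x+[-\frac12,\frac12)^d)$ and $\hat\eta(x)=|\eta\cap Q_x|$ for $x\in\mathbb Z^d$. Let $\zeta_t$ be a non-explosive chain on finitely supported functions $\mathbb Z^d\to\mathbb Z_+$, with $\zeta_0=\mathbf 1_{\{0\}}$, in which $\zeta(x)$ increases by one at rate $q(x,\zeta)$. If
$$\int_{Q_x}b(y,\eta)\,dy\le q(x,\zeta)\quad\text{for all }x\text{ whenever }\hat\eta\le\zeta,$$
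then the processes can be coupled so that $\hat\eta_t\le\zeta_t$ for all $t$. To do so, let births in $Q_x$ and at $x$ occur together at the smaller of the two rates. The same statement holds with all three inequalities reversed.

## 2. The limit set

For $u\in\mathbb R^d$ define
$$M_t(u)=\max_{x\in\eta_t}u\cdot x\ge0,\qquad H(u)=\sup_{n\in\mathbb N}\frac{\mathbb EM_n(u)}n\in[0,\infty],$$
and let
$$S=\{v\in\mathbb R^d:\ u\cdot v\le H(u)\text{ for all }u\}.$$
The set $S$ is closed and convex, and it inherits the orthogonal symmetries of $b$.

**Proposition 2.1.** *Assume (H1)–(H4).*

*(a) The origin is interior to $S$. Every compact subset of the interior of $S$ is almost surely contained in $\xi_t/t$ for all large $t$.*

*(b) Suppose that for some $C$ we have $\mathbb P(\eta_t\subset B(0,Ct))\ge\frac12$ along a sequence $t\to\infty$. Then $S$ is compact, and for each $\varepsilon>0$, almost surely $\xi_t/t\subset(1+\varepsilon)S$ for all large $t$.*

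**Proof.** *Step 1: a crude lower bound.* There are $c_1,c,C>0$ such that
$$\mathbb P\big(B(0,c_1t)\not\subset\xi_t\big)\le Ce^{-ct}.\tag{3}$$
Take cubes with $2\rho\sqrt d\le r$. An occupied cube lies in $\xi_t$. By (H3), each adjacent cube receives particles at rate at least $\lambda=c_0\rho^d$. So the time at which $Q_x$ is first occupied is stochastically at most a sum of $|x|_1$ independent exponentials of rate $\lambda$. It exceeds $t$ with probability at most $2^{|x|_1}e^{-\lambda t/2}$. A union bound gives (3) for small $c_1$.

By (3), $H(u)\ge c_1|u|$. Thus $B(0,c_1)\subset S$.

*Step 2: every $v\in S$ satisfies*
$$\operatorname{dist}(tv,\eta_t)=o(t)\quad\text{almost surely.}\tag{4}$$
Let $V$ be the set of vectors $\mathbb EY/n$, where $n\in\mathbb N$ and $Y$ is a bounded measurable function of $\eta_n$ with $Y\in\eta_n$. Take $Y$ to maximize $u\cdot x$ over $\eta_n\cap B(0,L)$ and let $L\to\infty$. This shows that $\sup_{v\in V}u\cdot v=H(u)$. Hence $S$ is the closed convex hull of $V$, and $H$ is its support function.

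The set of $v$ satisfying (4) is closed. It therefore suffices to treat a finite convex combination $v=\sum_i\lambda_i\,\mathbb EY_i/n_i$ with rational weights. Choose $N\in\mathbb N$ so that all $N\lambda_i/n_i$ are integers.

A step of type $i$ restarts the process from the current particle, runs it for time $n_i$, and moves to the particle selected by $Y_i$ in the translated copy. A block consists of $N\lambda_i/n_i$ steps of each type $i$. By (2), successive blocks define a random walk $Z_j\in\eta_{jN}$ with bounded i.i.d. increments of mean $Nv$. The strong law gives (4).

*Step 3: proof of (a).* Fix $\varepsilon\in(0,1)$ and $L<\infty$. Let $\{v_i\}$ be a finite $(c_1\varepsilon/2)$-net in $S\cap B(0,L)$. Let $z_{n,i}$ be the point of $\eta_{(1-\varepsilon)n}$ closest to $(1-\varepsilon)nv_i$. By (2), (3) and Borel–Cantelli, almost surely $B(z_{n,i},c_1\varepsilon n)\subset\xi_n$ for all $i$ and all large $n$.

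If $t\in[n,n+1]$ and $v\in S\cap B(0,L)$, then by (4) some $i$ satisfies
$$|(1-\varepsilon)tv-z_{n,i}|\le L+c_1\varepsilon n/2+o(n),$$
with the error uniform in $v$ and $t$. Hence $(1-\varepsilon)(S\cap B(0,L))\subset\xi_t/t$ for large $t$. Every compact subset of the interior of $S$ lies in a set of this form.

*Step 4: proof of (b).* By (4), the hypothesis forces $S\subset B(0,C)$. So $H$ is finite.

We use Liggett's theorem [11] in its superadditive form. Let $X_{k,n}\ge0$, $0\le k<n$, satisfy:

- $X_{0,n}\ge X_{0,k}+X_{k,n}$;
- the law of $(X_{k,k+j})_{j\ge1}$ does not depend on $k$;
- $(X_{jk,(j+1)k})_{j\ge1}$ is i.i.d. for each $k$;
- $\sup_n\mathbb EX_{0,n}/n<\infty$.

Then $X_{0,n}/n$ converges almost surely to this supremum.

Fix $u$, let $z_k\in\eta_k$ attain $M_k(u)$, and put
$$X_{k,n}=\max\{u\cdot(x-z_k):x\in\eta_n^{k,z_k}\}.$$
The first three conditions follow from (2). For the third, note that $X_{jk,(j+1)k}$ is $\mathcal F_{(j+1)k}$-measurable and independent of $\mathcal F_{jk}$. Thus $M_n(u)/n\to H(u)$ almost surely.

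The boundary of $(1+\varepsilon)S$ is compact and disjoint from $S$. So it is covered by finitely many half-spaces $\{x:u_i\cdot x>H(u_i)+\varepsilon'\}$ with $\varepsilon'>0$. The complement of their union is convex, contains $0$, and misses this boundary. It therefore lies in $(1+\varepsilon)S$. It also contains $\xi_t/t$ for all large $t$, since $u_i\cdot x\le M_{\lceil t\rceil}(u_i)+r|u_i|$ on $\xi_t$. ∎

## 3. A greedy path estimate

For weights $(X_z)_{z\in\mathbb Z^d}$, let $G_n$ be the maximum of $\sum_{z\in\gamma([0,n])\cap\mathbb Z^d}X_z$ over all $1$-Lipschitz curves $\gamma:[0,n]\to\mathbb R^d$ with $\gamma(0)=0$.

**Lemma 3.1** (cf. [7]). *Let $p_k\ge0$ satisfy $\sum_{k\ge0}(2^{kd}p_k)^\kappa<\infty$. There is $\theta>0$ with the following property. If the $X_z$ are i.i.d., take values in $\mathbb Z_+$, and satisfy $\mathbb P(X_0\ge2^k)\le\theta p_k$ for all $k\ge0$, then $\mathbb EG_n\le n/16$ for every $n=2^J$, $J\in\mathbb Z_+$.*

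**Proof.** We may assume that some $p_k$ is positive. Put
$$h_k=\sum_{i\ge0}2^{-|i-k|/2}(2^{id}p_i)^\kappa .$$
Then $h_{k+1}\le\sqrt2\,h_k$ and $\sum h_k<\infty$. Multiplying all $p_k$ by a constant only changes $\theta$, so we may assume $\sum h_k\le1$. Set $\ell_k=2^k/h_k$ and $w_k=2^k/\sqrt{h_k}$. Then
$$2^k\le w_k\le\ell_k,\qquad w_k^2=2^k\ell_k,\qquad p_k\ell_kw_k^{d-1}\le1,\qquad\ell_{k+1}\ge\sqrt2\,\ell_k.\tag{5}$$
Constants in this proof depend only on $d$. Let $\nu_k(U)$ be the number of lattice points $z\in U$ with $X_z\ge2^k$. The weight collected by $\gamma$ is at most $\sum_k2^k\nu_k(\gamma)$.

*Step 1: a square function.* For a dyadic subinterval $I=[s,t]$ of $[0,n]$, of any length, put
$$\Delta_I=\gamma\big(\tfrac{s+t}2\big)-\tfrac12\big(\gamma(s)+\gamma(t)\big).$$
Let $D_I$ be the uniform distance on $I$ between $\gamma$ and its affine interpolation at $s$ and $t$. We claim that
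$$\sum_ID_I^2/|I|\le Cn.\tag{6}$$

The Haar coefficient of $\gamma'$ on $I$ is $2\Delta_I/|I|^{1/2}$. Bessel's inequality gives $\sum_I|\Delta_I|^2/|I|\le n/4$. Refining the interpolation one generation at a time gives
$$D_I\le\sum_{i\ge0}\max\{|\Delta_{I'}|:I'\subset I,\ |I'|=2^{-i}|I|\}.$$
By Cauchy–Schwarz with weights $2^{-i/2}$,
$$\frac{D_I^2}{|I|}\le C\sum_{I'\subset I}\Big(\frac{|I'|}{|I|}\Big)^{1/2}\frac{|\Delta_{I'}|^2}{|I'|}.$$
Summing over $I$ proves (6).

*Step 2: coding a curve.* Fix $k\le J$ and write $\ell=\ell_k$, $w=w_k$. Starting with $[0,n]$, bisect an interval $I$ whenever $|I|>\ell$ or $D_I>w$. This terminates because $D_I\le|I|$. If $N$ intervals are bisected, the resulting binary tree has $N+1$ leaves.

Let $g(t)\in\mathbb Z^d$ be the coordinatewise integer part of $\gamma(t)/w$. The *code* of $\gamma$ consists of the tree and $N+1$ labels in $\mathbb Z^d$, namely $q_*=g(n)$ and
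$$q_I=2g\big(\tfrac{s+t}2\big)-g(s)-g(t)\quad\text{for each bisected }I=[s,t].$$
They satisfy $|q_*|\le2^{J-k}+\sqrt d$ and $|q_I|\le2D_I/w+2\sqrt d$.

Since $g(0)=0$, the code $\mathfrak c$ determines $g$ at all endpoints of leaves. Let $U(\mathfrak c)$ be the set of lattice points within distance $(1+\sqrt d)w$ of the polygon through the corresponding points $wg(t)$. It contains all lattice points of $\gamma$. Each of the $N+1$ sides has length at most $(1+2\sqrt d)\ell$, so (5) gives
$$p_k|U(\mathfrak c)|\le C_1(N+1).$$

Define the cost of a code by
$$\mathcal L(\mathfrak c)=\sum_{\text{labels }q}\big(C_2+(d+1)\log(1+|q|)\big).$$
Let $\theta<1$ and $\lambda=\log(1/\theta)$. Independence gives $\mathbb Ee^{\lambda\nu_k(U)}\le e^{p_k|U|}$. There are at most $4^N$ trees with $N$ bisections. Summing over all codes that arise from curves, we get
$$\mathbb E\sum_{\mathfrak c}e^{\lambda\nu_k(U(\mathfrak c))-\mathcal L(\mathfrak c)}\le\sum_{N\ge0}4^N\Big(e^{C_1-C_2}\sum_{q\in\mathbb Z^d}(1+|q|)^{-d-1}\Big)^{N+1}\le1,$$
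provided $C_2$ is large. Let $Z_k$ be the logarithm of one plus the random sum on the left, and let $\mathcal L_k(\gamma)$ be the cost of the code of $\gamma$. Then
$$\lambda\nu_k(\gamma)\le\mathcal L_k(\gamma)+Z_k\quad\text{for all }\gamma,\qquad\mathbb EZ_k\le\log2.\tag{7}$$

*Step 3: summing the costs.* The label $q_I$ costs at most $C(1+\log(1+D_I/w))$. If a bisected $I$ has $|I|\le\ell$, then $D_I>w$, and the cost is at most
$$C\frac{D_I^2}{w^2}=C2^{-k}\,\frac{D_I^2}{|I|}\,\frac{|I|}\ell .$$
If $|I|>\ell$, use $1+\frac{D_I}w\le\frac{|I|}\ell\big(1+\frac{D_I\ell}{w|I|}\big)$ and $\log(1+x)\le1+x^2$. The cost is then at most
$$C\Big(1+\log\frac{|I|}\ell+2^{-k}\,\frac{D_I^2}{|I|}\,\frac\ell{|I|}\Big).$$
Also $\sum_{|I|>\ell}(1+\log(|I|/\ell))\le Cn/\ell$. Including the label $q_*$, we obtain
$$2^k\mathcal L_k(\gamma)\le C\Big(2^k(1+J-k)+nh_k+\sum_I\frac{D_I^2}{|I|}\min\Big\{\frac{|I|}{\ell_k},\frac{\ell_k}{|I|}\Big\}\Big).$$
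By the last inequality in (5), the sum over $k$ of the minima is bounded uniformly in $I$. So (6) yields $\sum_{k\le J}2^k\mathcal L_k(\gamma)\le Cn$ for every $\gamma$. By (7), the scales $k\le J$ contribute at most $Cn/\lambda$ to $\mathbb EG_n$.

The scales $k>J$ contribute at most
$$\sum_{k>J}2^k\,\mathbb E\nu_k(B(0,n))\le C\theta n^d\sum_{k>J}2^kp_k\le C\theta n\sum_k2^{kd}p_k\le C\theta n .$$
Thus $\mathbb EG_n\le Cn(1/\lambda+\theta)$, which is at most $n/16$ for small $\theta$. ∎

**Corollary 3.2.** *For weights as in Lemma 3.1 and all large $n=2^J$, the following holds with probability at least $\frac12$. Every sequence of distinct lattice points $0=z_0,\dots,z_N$ with $|z_N|>n$ has an index $i\le N$ such that*
$$\sum_{j=1}^i|z_j-z_{j-1}|-\sum_{j=0}^iX_{z_j}\ge\frac n2 .$$

**Proof.** We have $\mathbb P(G_n>n/4)\le\frac14$. Since $\sum2^{kd}p_k<\infty$, we have $\mathbb EX_0^d<\infty$. By dominated convergence, $\sum_z\mathbb P(X_z>(n\vee|z|)/4)\to0$ as $n\to\infty$. So for large $n$, with probability at least $\frac12$, both $G_n\le n/4$ and $X_z\le(n\vee|z|)/4$ for all $z$.

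On this event, let $i$ be the first index at which the length $L=\sum_{j\le i}|z_j-z_{j-1}|$ exceeds $n$. Then $\sum_{j<i}X_{z_j}\le n/4$ and $X_{z_i}\le L/4$. ∎

## 4. Proof of Theorem 1

It suffices to verify the hypothesis of Proposition 2.1(b). After a linear change of time we may assume $\Lambda=1$.

### 4.1 A dominating chain

Use unit cubes and put $\alpha(z)=\int_{z+[-1,1]^d}a$. Write $\alpha*\zeta(x)=\sum_y\alpha(x-y)\zeta(y)$. If $\hat\eta\le\zeta$, then (H4) and Jensen's inequality give
$$\int_{Q_x}b(y,\eta)\,dy\le\Phi(\alpha*\zeta(x))\le\alpha*\zeta(x).$$
Thus $\hat\eta_t$ is dominated by the chain $\zeta_t$ with rates
$$q(x,\zeta)=\begin{cases}\alpha*\zeta(x),&\zeta(x)=0,\\ \Phi(\alpha*\zeta(x)),&\zeta(x)\ge1.\end{cases}$$
This chain does not explode, since $\alpha$ is summable.

Put $\beta(z)=\alpha(z)m(\delta|z|)$. For large $k$ and $R\in[2^{k-2},2^{k-1}]$,
$$\beta(\mathcal A_k)\le2^d\,m(8\delta R)\int_{|x|>R}a .$$
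By (C), we can fix $\delta$ with $1/\delta\in\mathbb N$ and $\mathcal J(\beta)<\infty$. In particular $\bar\beta:=1\vee\sum_z\beta(z)$ is finite.

We realize $\zeta$ by random time changes, as in [12, Chapter 6]. Take independent mean-one exponentials $\omega_{x,z}$ for ordered pairs $x\ne z$, and independent unit-rate Poisson processes $N_x$. Let $T_0=0$. A site $z\ne0$ becomes occupied at the first time $T_z$ at which
$$\alpha(z-x)\int_0^{T_z}\zeta_s(x)\,ds=\omega_{x,z}\quad\text{for some }x\ne z.\tag{8}$$
We have $\zeta_t(x)=0$ for $t<T_x$, and for $t\ge T_x$,
$$\zeta_t(x)=1+N_x\Big(\int_{T_x}^t\Phi(\alpha*\zeta_s(x))\,ds\Big).$$
These rules define the process one jump at a time. By lack of memory it has the rates above.

### 4.2 Independent weights

Let $K\ge2e$ be a constant to be chosen. Call $(x,z)$ *fast* if $\omega_{x,z}\le|z-x|\,\beta(z-x)/K$. With $\sup\emptyset=0$, define
$$R_z=\sup\{\lceil|z-x|\rceil:(x,z)\text{ is fast}\},\qquad W_z=\Big\lceil\sup_{s\ge0}\,(N_z(s)-Ks)\Big\rceil,\qquad X_z=R_z+W_z/\delta .$$
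The variable $X_z$ depends only on $N_z$ and $(\omega_{x,z})_x$. So the $X_z$ are i.i.d. and integer-valued.

If $W_z\ge j\ge1$, then $N_z(i/K)\ge i$ for some integer $i\ge j$. For a given $i$ this has probability at most $(i/K)^i/i!\le(e/K)^i$. Hence $\mathbb P(W_z\ge s)\le(4e/K)2^{-s}$ for all $s>0$. Adding a union bound for $R_z$, we obtain
$$\mathbb P(X_z\ge2^k)\le\frac{p_k}K,\qquad p_k:=\sum_{|y|\ge2^{k-2}}|y|\beta(y)+4e\,2^{-\delta2^{k-1}}.\tag{9}$$
The sequence $(p_k)$ does not depend on $K$, and
$$\sum_k(2^{kd}p_k)^\kappa\le C+\sum_i\big(2^{i+1}\beta(\mathcal A_i)\big)^\kappa\sum_{k\le i+2}2^{kd\kappa}\le C+C\mathcal J(\beta)<\infty .\tag{10}$$
Fix $K$ so large that Corollary 3.2 applies to $(X_z)$. Put $v=K\bar\beta$.

### 4.3 A barrier for the population

Define
$$U_t(x)=\max_{y:\,T_y\le t}\big\{v(t-T_y)+W_y-\delta|x-y|\big\}.$$
Directly from the definition,
$$U_t(y)\le U_t(x)+\delta|x-y|,\qquad U_s(x)\le U_t(x)-v(t-s)\quad(s\le t),\tag{11}$$
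and
$$U_t(x)\ge v(t-T_x)+W_x\ge0\qquad(T_x\le t).\tag{12}$$

**Lemma 4.1.** *If $T_x\le t$, then $\zeta_t(x)\le m(U_t(x))$.*

**Proof.** Between jumps $\zeta$ is constant and $U$ increases. By induction on the jumps, it is enough to prove the bound at time $t$, assuming it for all occupied sites at all times $s<t$.

For $T_x\le s<t$, this assumption together with (11) and (1) gives
$$\alpha*\zeta_s(x)\le\sum_y\alpha(x-y)\,m\big(U_s(x)+\delta|x-y|\big)\le\bar\beta\,m(U_s(x)).$$
Therefore
$$K\Phi(\alpha*\zeta_s(x))\le v\,m'(U_s(x))\le v\,m'\big(U_t(x)-v(t-s)\big).$$
Since $N_x(s)\le W_x+Ks$ for all $s\ge0$, integration over $[T_x,t]$ yields
$$\zeta_t(x)\le1+W_x+m(U_t(x))-m\big(U_t(x)-v(t-T_x)\big).$$
By (12) and (1), the subtracted term is at least $m(W_x)\ge1+W_x$. ∎

**Lemma 4.2.** *If $z\ne0$ and $T_z<\infty$, there is $y$ with $T_y<T_z$ and*
$$\frac v\delta(T_z-T_y)\ge|z-y|-R_z-W_y/\delta .$$

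**Proof.** Take $x$ as in (8), so that $T_x<T_z$. Let $y$ attain the maximum in
$$g=\max_{y:\,T_y<T_z}\big\{v(T_z-T_y)+W_y-\delta|x-y|\big\}.$$
Then $g\ge v(T_z-T_x)>0$, and $U_s(x)\le g$ for $s<T_z$. By (8) and Lemma 4.1,
$$\omega_{x,z}\le\alpha(z-x)\,m(g)\,g/v .$$
If $g\le\delta|z-x|$, then $(x,z)$ is fast, because $\delta\le1$ and $v\ge K$. In that case $R_z\ge|z-x|$. So in every case $g\ge\delta(|z-x|-R_z)$. Hence
$$v(T_z-T_y)=g-W_y+\delta|x-y|\ge\delta(|z-y|-R_z)-W_y.\qquad∎$$

### 4.4 Conclusion

Let $|z|>n=2^J$ and $T_z<\infty$. Only finitely many sites are occupied by time $T_z$. Iterating Lemma 4.2 therefore gives distinct points $0=z_0,\dots,z_N=z$ such that, for every $i\le N$,
$$\frac v\delta T_z\ge\frac v\delta T_{z_i}\ge\sum_{j=1}^i|z_j-z_{j-1}|-\sum_{j=0}^iX_{z_j}.$$
By Corollary 3.2, for large $n$ there is probability at least $\frac12$ that $T_z\ge\delta n/(2v)$ for all $|z|>n$. At time $t=\delta n/(3v)$ we thus have
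$$\mathbb P\big(\eta_t\subset B(0,n+\sqrt d)\big)\ge\tfrac12 .$$
Proposition 2.1 now gives Theorem 1. ∎

## 5. Shortcuts on many scales

For a unit vector $u$ and $\sigma>0$, let
$$\mathcal C(u,\sigma)=\{x\ne0:\ |x/|x|-u|<\sigma\}.$$
In this section we fix $u$ and $\varepsilon\in(0,1)$, and set $\sigma=\varepsilon^{3/2}/200$.

Let each directed lattice edge $(y,y+z)$ be *open* independently with probability $\pi(z)$, where $\pi$ vanishes outside $\mathcal C(u,\sigma)$. A *route* is a finite concatenation of moves of two kinds. A straight move between any two points of $\mathbb R^d$ costs its length. A move along an open edge costs $\sigma$ times its length. Let $\mathcal D(x,y)$ be the infimum of the costs of routes from $x$ to $y$. It satisfies the triangle inequality.

**Lemma 5.1.** *If $\sum_k(2^{kd}\pi(\mathcal A_k))^\kappa=\infty$, then $\mathbb E\mathcal D(0,Ru)\le\sqrt\varepsilon\,R$ for all large $R$.*

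**Proof.** *Step 1: choice of scales.* Put $h_k=\min\{\sigma,(2^{kd}\pi(\mathcal A_k))^\kappa\}$, so that $\sum h_k=\infty$. For each $k$ with $h_k>0$ and $2^k\ge\sqrt d$, let $\ell(k)$ be the least power of $4$ that is at least $2^k/h_k$. Then $\sum_k2^k/\ell(k)=\infty$.

Among the finitely many $k$ that share a value of $\ell(k)$, keep only the largest. This loses at most a factor $2$ in the sum. List the retained indices as $k_1,k_2,\dots$ in increasing order of $\ell(k)$. Put $L_j=2^{k_j}$, $\ell_j=\ell(k_j)$, $w_j=\sqrt{\sigma L_j\ell_j}$ and $\ell_0=0$. Since $L_j/\ell_j\le h_{k_j}$, we have
$$\ell_j\ge4\ell_{j-1},\qquad\sqrt d\le L_j\le w_j\le\sigma\ell_j,\qquad\ell_jw_j^{d-1}\pi(\mathcal A_{k_j})\ge\sigma^{(d-1)/2},\qquad\sum_j\frac{L_j}{\ell_j}=\infty.\tag{13}$$

For $y\in\mathbb R^d$ and $|x|\ge\ell_j$, the tube
$$\{y+\lambda x+e:\ 0.4\le\lambda\le0.6,\ |e|\le w_j\}$$
contains at least $c_d\ell_jw_j^{d-1}$ lattice points, where $c_d>0$ depends only on $d$. Let $O_j(y,x)$ be the event that an open edge with displacement in $\mathcal A_{k_j}$ starts in this tube. By (13),
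$$\mathbb P(O_j(y,x))\ge p_*:=1-\exp(-c_d\sigma^{(d-1)/2})>0.$$

*Step 2: the induction.* For $0\le s\le1-\varepsilon$ put
$$F_s(x)=\sqrt{(1+s)|x|^2-2s\,(x\cdot u)_+^2}.$$
Let $s_0=0$ and
$$s_j=\min\Big\{1-\varepsilon,\ s_{j-1}+\frac{p_*\varepsilon^{3/2}L_j}{2\ell_j}\Big\}.$$
Let $\mathcal D_j\ge\mathcal D$ be the cost when only open edges with displacement in $\mathcal A_{k_1}\cup\dots\cup\mathcal A_{k_j}$ may be used. We claim that
$$\mathbb E\mathcal D_j(y,y+x)\le F_{s_j}(x)\qquad\text{for all }y,x\in\mathbb R^d\text{ with }|x|\ge\ell_j.\tag{14}$$
By (13), $s_j=1-\varepsilon$ for some $j$. Since $F_{1-\varepsilon}(u)=\sqrt\varepsilon$, the claim proves the lemma.

For $j=0$, both sides of (14) equal $|x|$. Assume (14) for $j-1$, and write $s=s_{j-1}$, $L=L_j$, $\ell=\ell_j$, $w=w_j$.

If $x\cdot u\le|x|/\sqrt2$, then $F_s(x)$ is nondecreasing in $s$, and (14) follows from $\mathcal D_j\le\mathcal D_{j-1}$. So assume $x\cdot u>|x|/\sqrt2$. By cutting $x$ into equal pieces and using the triangle inequality, we may also assume $\ell\le|x|\le2\ell$.

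*Step 3: the gain from one edge.* On $O_j(y,x)$, take the first witnessing edge. Write its starting point as $y+\lambda x+e$ and its displacement as $z$. Then $x=x'+z+x''$, where
$$x'=\lambda x+e,\qquad x''=(1-\lambda)x-e-z .$$
Here $|e|\le w$ and $|e+z|\le3w\le3\sigma\ell$. Hence both $x'$ and $x''$ have length at least $\ell/4\ge\ell_{j-1}$ and positive inner product with $u$.

On the half-space of vectors with positive inner product with $u$, the function $F_s$ agrees with the norm $\|\cdot\|$ of the inner product
$$\langle p,q\rangle=(1+s)\,p\cdot q-2s\,(p\cdot u)(q\cdot u).$$
This norm satisfies $\sqrt\varepsilon|p|\le\|p\|\le\sqrt2|p|$. For our $x$ we also have $\|x\|\le|x|$. Apply
$$\|p+q\|\le\|p\|+\frac{\langle p,q\rangle}{\|p\|}+\frac{\|q\|^2}{2\|p\|}$$
with $p=\lambda x$ and with $p=(1-\lambda)x$. The terms linear in $e$ cancel, and we get
$$\|x'\|+\|x''\|\le\|x\|-\frac{\langle x,z\rangle}{\|x\|}+\frac{\|e\|^2+\|e+z\|^2}{0.8\,\|x\|}.$$
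The last term is at most $20w^2/(0.8\sqrt\varepsilon\,\ell)=25\sigma L/\sqrt\varepsilon$. Since $\langle x,u\rangle=(1-s)\,x\cdot u$ and $z\in\mathcal C(u,\sigma)$,
$$\frac{\langle x,z\rangle}{\|x\|}\ge|z|\Big(\frac\varepsilon{\sqrt2}-\sqrt2\,\sigma\Big).$$
Using $|z|\ge L$ and $\sigma=\varepsilon^{3/2}/200$, we conclude that
$$F_s(x')+\sigma|z|+F_s(x'')\le F_s(x)-L\Big(\frac{\varepsilon}{\sqrt2}-\frac{28\sigma}{\sqrt\varepsilon}\Big)\le F_s(x)-\frac{\varepsilon L}2 .\tag{15}$$

*Step 4: averaging.* The edges with displacement in $\mathcal A_{k_j}$ are independent of $\mathcal D_{j-1}$. Condition on them. On $O_j(y,x)$, use the selected edge and apply the induction hypothesis to $x'$ and $x''$. Otherwise apply it to $x$. By (15),
$$\mathbb E\mathcal D_j(y,y+x)\le F_s(x)-p_*\varepsilon L/2 .$$
On the other hand,
$$F_s(x)-F_{s_j}(x)=\frac{F_s(x)^2-F_{s_j}(x)^2}{F_s(x)+F_{s_j}(x)}\le\frac{(s_j-s)|x|}{2\sqrt\varepsilon}\le\frac{p_*\varepsilon L}2 .$$
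This proves (14). ∎

We now turn this into a bound on passage times. Call $\beta:\mathbb Z^d\to[0,\infty)$ *admissible* if it is supported in $\mathcal C(u,\sigma)\cap\{|z|\ge1/\sigma\}$ and
$$\sum_z|z|\beta(z)\le1,\qquad\mathcal J(\beta)=\infty .$$
Write $[x]$ for the lattice point nearest to $x$.

**Lemma 5.2.** *(a) If $\beta_0:\mathbb Z^d\to[0,\infty)$ satisfies $\mathcal J(\beta_0\mathbf 1_{\mathcal C(u,\sigma)})=\infty$, there is an admissible $\beta\le\beta_0$.*

*(b) Let $\beta$ be admissible. For $y\in\mathbb Z^d$ and $\beta(z)>0$, let $\omega_{y,y+z}$ be independent mean-one exponentials. Let $(\omega',\Theta)$ be a family of nonnegative random variables, independent of $\omega$, with $\mathbb E\omega'_{y,y'}\le1$ and $\mathbb E\Theta_{y,z}\le1+\sigma|z|$. Suppose that random times $T_y\ge0$ satisfy $T_0=0$ and*
$$T_{y'}\le T_y+\omega'_{y,y'}\quad(|y-y'|=1),\qquad T_{y+z}\le T_y+\Theta_{y,z}+\frac{\omega_{y,y+z}}{\beta(z)}\quad(\beta(z)>0).$$
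*Then $\mathbb ET_{[Ru]}\le4\sqrt{d\varepsilon}\,R$ for all large $R$.*

**Proof.** (a) Restrict $\beta_0$ to the required support, which leaves $\mathcal J$ infinite. On each $\mathcal A_k$ whose mass exceeds $2^{-k(d+1)}$, scale the function down to that mass. This replaces each term of $\mathcal J$ by its minimum with $1$, so the series still diverges. Since $1/\sigma\ge200$, we have $\sum|z|\beta(z)\le\sum_{k\ge7}2^{1-kd}\le1$.

(b) Declare $(y,y+z)$ open if $\beta(z)>0$ and $\omega_{y,y+z}\le\sigma|z|\beta(z)$. Then $\pi(z)\ge\sigma|z|\beta(z)/2$, so Lemma 5.1 applies.

Condition on $\omega$. An open edge takes expected time at most $1+2\sigma|z|\le3\sigma|z|$. A straight move between lattice points can be replaced by nearest-neighbour steps, with expected time at most $\sqrt d$ times its length. After merging consecutive straight moves, a route from $0$ to $x\in\mathbb Z^d$ has only lattice vertices. There are countably many such routes, so
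$$\mathbb E[T_x\mid\omega]\le3\sqrt d\,\mathcal D(0,x).$$
Finally, $\mathcal D(0,[Ru])\le\mathcal D(0,Ru)+\sqrt d$. ∎

## 6. Proof of Theorem 2

*Step 1: a divergent direction.* Since $a$ is regular and violates (C), the kernel $a^-$ violates (C). Call a unit vector $u$ *divergent* if $a^-\mathbf 1_{\mathcal C(u,\sigma)}$ violates (C) for every $\sigma>0$.

Condition (C) is preserved under finite sums and under decreasing the kernel. If no direction were divergent, compactness of the sphere would give finitely many cones covering $\mathbb R^d\setminus\{0\}$, on each of which $a^-$ satisfies (C). This is impossible, so a divergent direction exists. If $a$ is radial, so is $a^-$, and then every direction is divergent.

We will show that $S$ contains the ray $\mathbb R_+u$ for every divergent $u$. Since $S$ is convex and $0$ is an interior point, the ray then lies in the interior of $S$. In the radial case $S=\mathbb R^d$. So the theorem will follow from Proposition 2.1(a).

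*Step 2: discretization.* Choose $\rho$ with $2\rho\sqrt d<\min(r,\tau)$ and put
$$\alpha(z)=\inf\{a(x-y):x\in Q_z,\ y\in Q_0\}.$$
Then $\alpha(z)\ge a^-(x)$ for all $x\in Q_z$. By (H3) and (H4) with $\eta=\{0\}$, we have $a\ge c_0/\Lambda$ on $B(0,r)$. Hence $\alpha(z)\ge c_*:=\min(1,c_0/\Lambda)$ for $|z|\le1$. If $\hat\eta\ge\zeta$, the lower bound on $b$ gives
$$\int_{Q_x}b(y,\eta)\,dy\ge\rho^d\Lambda^{-1}\,\Phi(\alpha*\zeta(x)).\tag{16}$$

Fix a divergent $u$, a number $\varepsilon\in(0,1)$, and $\sigma=\varepsilon^{3/2}/200$. Put
$$\beta_0(z)=\alpha(z)\,m(\sigma|z|)\,\mathbf 1_{\mathcal C(u,\sigma)}(z).$$
For large $k$, each $x\in\mathcal C(u,\sigma/2)$ with $|x|>\rho2^{k+1}$ lies in a cube $Q_z$ with $z\in\mathcal C(u,\sigma)$ and $|z|\ge2^k$. So for $\delta=\sigma/(4\rho)$ and $R\in[\rho2^{k+1},\rho2^{k+2}]$,
$$m(\delta R)\int_{|x|>R}a^-\mathbf 1_{\mathcal C(u,\sigma/2)}\le\rho^d\sum_{i\ge k}\beta_0(\mathcal A_i).$$
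The integral in (C) for the kernel $a^-\mathbf 1_{\mathcal C(u,\sigma/2)}$ is therefore at most
$$C+C\sum_k4^k\sum_{i\ge k}\beta_0(\mathcal A_i)^\kappa\le C+C\mathcal J(\beta_0).$$
Since $u$ is divergent, $\mathcal J(\beta_0)=\infty$. By Lemma 5.2(a), choose an admissible $\beta\le\beta_0$.

*Step 3: a dominated chain.* Give each site $y$ an independent pure-birth process $Y^y$, started from $1$, that jumps from $i$ to $i+1$ at rate $\Phi(i)$. Let $\Theta_{y,z}$ be the first time at which $Y^y\ge m(\sigma|z|)$. Then
$$\mathbb E\Theta_{y,z}=\sum_{1\le i<m(\sigma|z|)}\frac1{\Phi(i)}\le1+\int_1^{m(\sigma|z|)}\frac{ds}{\Phi(s)}=1+\sigma|z| .$$

Take further independent mean-one exponentials $\omega$ and $\omega'$. Give a directed nearest-neighbour edge $(y,y')$ the time $\omega'_{y,y'}$. Give an edge $(y,y+z)$ with $\beta(z)>0$ the time $\Theta_{y,z}+\omega_{y,y+z}/\beta(z)$. Let $T_y$ be the first-passage time from $0$ to $y$. Put $\zeta_t(y)=Y^y_{t-T_y}$ for $t\ge T_y$, and $\zeta_t(y)=0$ for $t<T_y$.

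By lack of memory, $\zeta$ is the following chain. At an occupied site the rate is $q(x,\zeta)=\Phi(\zeta(x))$. At a vacant site it is
$$q(x,\zeta)=\sum_{|y-x|=1}\mathbf 1\{\zeta(y)\ge1\}+\sum_y\beta(x-y)\,\mathbf 1\{\zeta(y)\ge m(\sigma|x-y|)\}.$$
The total rate is at most $(2d+2)\sum_y\zeta(y)$, so the chain does not explode.

Write $\psi=\alpha*\zeta(x)$. At an occupied site, $q\le\Phi(\psi/c_*)\le\Phi(\psi)/c_*$. At a vacant site, $q\le2d+1$. We also have $q\le\psi/c_*$ there, because $\beta(z)\le\alpha(z)m(\sigma|z|)$ and $\beta$ vanishes for $|z|\le1$. In both cases $q\le(2d+1)\Phi(\psi)/c_*$.

By (16), we can couple the processes so that
$$\hat\eta_t\ge\zeta_{c_2t}\quad\text{for all }t,\qquad c_2=\frac{\rho^dc_*}{(2d+1)\Lambda}.$$
The constant $c_2$ does not depend on $\varepsilon$.

*Step 4: conclusion.* By Lemma 5.2(b) and Markov's inequality, for large $R$ the cube $Q_{[Ru]}$ meets $\eta_n$ with probability at least $\frac12$, where $n=\lceil8\sqrt{d\varepsilon}\,R/c_2\rceil$. If $u'\cdot u>0$, this gives
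$$\mathbb EM_n(u')\ge\tfrac12\rho R\,u'\cdot u-O(1).$$
Letting $R\to\infty$, we obtain
$$H(u')\ge\frac{c_2\,\rho\;u'\cdot u}{16\sqrt{d\varepsilon}} .$$
Since $\varepsilon$ is arbitrary, $H(u')=\infty$ whenever $u'\cdot u>0$. As $H\ge0$ everywhere, the definition of $S$ gives $\mathbb R_+u\subset S$. ∎

## 7. Proof of Theorem 3

The sets $\mathcal B_t=\{x:T(0,x)\le t\}$ form the non-explosive Markov chain in which a vacant site $z$ is added at rate $\sum_{x\in\mathcal B_t}\beta(z-x)$. The same chain arises from independent times $\omega_{x,z}/\beta(z-x)$ on *ordered* pairs, with $\omega_{x,z}$ mean-one exponentials. We use this version and write $T_z=T(0,z)$.

Suppose $\mathcal J(\beta)<\infty$. Define fast edges and $R_z$ as in Section 4.2. The estimates (9) and (10), without the term coming from $W_z$, show that Corollary 3.2 applies to $X_z=R_z$ when $K$ is large. If $z$ is first reached from $x$, then
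$$K(T_z-T_x)\ge|z-x|-R_z .$$
As in Section 4.4, for large $n=2^J$ there is probability at least $\frac12$ that $T_z\ge n/(2K)$ for all $|z|>n$. Hence $\mathbb ET_z\ge|z|/(8K)$ for large $z$.

Suppose $\mathcal J(\beta)=\infty$. Rescale time so that $\beta\ge1$ at the unit coordinate vectors. The functional $\mathcal J$ is monotone and subadditive. By compactness of the sphere, some unit vector $u$ satisfies $\mathcal J(\beta\mathbf 1_{\mathcal C(u,\sigma)})=\infty$ for all $\sigma>0$. For each $\varepsilon\in(0,1)$, take an admissible minorant of $\beta$ and apply Lemma 5.2(b) with $\Theta=0$. This gives $\limsup_{R\to\infty}\mathbb ET_{[Ru]}/R\le4\sqrt{d\varepsilon}$. Hence $\mathbb ET_{[Ru]}/R\to0$. ∎
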